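\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ABs}{ABs}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\lot}{\overset{\mathbb L}{\otimes}}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
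\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Acyclic complexes and indecomposability]{Acyclic complexes and indecomposability of derived categories of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any semiorthogonal decomposition of the perfect complexes on a connected quasi-compact and quasi-separated scheme, one component is supported in a locus defined by acyclic complexes. This removes the properness and noetherian hypotheses from the criterion of L\'opez Mart\'{\i}n and Sancho de Salas, and the new locus can be empty when their base locus is the whole scheme. For a proper scheme on which this locus is one-dimensional, we show that a non-trivial decomposition forces the dualizing complex to be negative on a rational curve. This extends a theorem of Pirozhkov to arbitrary singularities and arbitrary characteristic. Both results hold over a base.
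\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Semiorthogonal decompositions (SODs) of the derived category of a variety are expected to reflect the steps of its minimal model program. One therefore looks for positivity conditions on the canonical sheaf which rule them out, and one wants these conditions to apply to singular schemes.

The basic result is due to Kawatani and Okawa \cite{KO}: on a smooth projective variety, one component of any SOD is supported in the canonical base locus. Paracanonical and relative versions were studied by Lin, Caucci and Okawa \cite{Lin,Cau,Oka}, and Spence \cite{Spe} treated Cohen--Macaulay varieties. L\'opez Mart\'{\i}n and Sancho de Salas \cite[Theorems 2.3 and 2.6]{LS} reached all proper morphisms $f\colon X\to T$ of noetherian schemes. Their base locus $\Bs|f|$ is the intersection of the \emph{closures} of the zero loci $V(s)$ of the classes $s\in H^i(X,f^!F)$. They prove that, on each irreducible component of $X$, one component of a $T$-linear SOD is supported in $\Bs|f|$. They obtain this for the whole of $X$ when $X-\Bs|f|$ is connected.

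The closures are costly. For a normal Cohen--Macaulay variety they put every non-Gorenstein point in the base locus, even when the dualizing sheaf is globally generated. We use instead the \emph{acyclic base locus}
\[
\ABs|f|=\left\{x\in X:\ \begin{array}{l}\text{there are } N\in\Perf(X) \text{ with } \bR f_*N=0\\ \text{and } \tau\colon N\to\OO_X \text{ with } \tau(x)\neq0\end{array}\right\}.
\]
It is defined for any morphism, and it is contained in every $V(s)$ (Proposition \ref{p:compare}). Our first result is the following.

\medskip
\noindent{\bf Theorem} (Theorem \ref{t:main}). {\em Let $f\colon X\to T$ be any morphism of quasi-compact and quasi-separated schemes, with $X$ connected, and let $\Perf(X)=\langle\cA,\cB\rangle$ be a $T$-linear SOD. Then one component has support $X$, and the support $Z$ of the other is a closed subset of $X$ contained in $\ABs|f|$. Every perfect complex whose support is disjoint from $Z$ belongs to the first component.}
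\medskip

Thus no finiteness condition on $f$ is needed, the alternative is always global, and the locus is smaller. In Example \ref{e:ribbon} one has $\Bs|f|=X$ and $\ABs|f|=\emptyset$. The bound is attained by every proper morphism of finite Tor-dimension with $\bR f_*\OO_X=\OO_T$ (Remark \ref{r:sharp}). One consequence is that a connected proper Cohen--Macaulay scheme with globally generated dualizing sheaf has no non-trivial SOD. We prove the same for connected quasi-projective schemes without complete curves.

The proofs in \cite{KO,Spe,LS} decompose an object supported at a point $x$ and use a section which is non-zero on a whole neighbourhood of $x$. We work at the point itself. We show that $x$ lies in the supports of both $\cA$ and $\cB$ exactly when some morphism from an object of $\cA$ to an object of $\cB$ is non-zero at $x$. Duality plays no role in this.

The next question is what happens when the base locus does contain curves. Pirozhkov \cite{Pir} proved that a smooth projective variety in characteristic zero has no non-trivial SOD if its canonical class is nef and its canonical base locus has dimension at most one; see \cite{Pir2} for further results on supports in the smooth case. For Gorenstein varieties, criteria under more restrictive hypotheses on the paracanonical base locus appear in \cite{Lin,JL,CN}. We remove all restrictions on the singularities and on the characteristic. Call a rational curve $\nu\colon\PP^1\to X$ \emph{negative} if the top cohomology sheaf of the pullback of the dualizing complex is not globally generated. For Gorenstein $X$ this means that $\deg\nu^*\omega_X<0$.

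\medskip
\noindent{\bf Theorem} (Theorem \ref{t:curves} and Corollary \ref{c:nef}). {\em Let $X$ be a connected scheme and $f\colon X\to T$ a proper morphism to a noetherian scheme with a dualizing complex. Assume that every closed subset of a closed fibre of $f$ which is contained in $\ABs|f|$ has dimension at most one. If $\Perf(X)$ has a non-trivial $T$-linear SOD, then $\ABs|f|$ contains a negative rational curve contracted by $f$.}
\medskip

Here $X$ may be reducible, non-reduced or of mixed characteristic, and it need not be Cohen--Macaulay. Pirozhkov's method is based on the Picard schemes of thickenings of the support. Ours is to find a commutative subalgebra without $H^1$ in the sheaf of endomorphisms of the projection of a Koszul complex. Its spectrum is a curve of genus zero mapping to $X$, and the negative curve is one of its components.

The last section contains applications and examples. They include all Gorenstein curves with nef dualizing sheaf, and the fact that a regular arithmetic surface of positive genus has indecomposable derived category if and only if it is minimal. The limits of the second theorem are discussed in Remark \ref{r:limits}.

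\subsubsection*{Conventions}
Schemes are quasi-compact and quasi-separated, and subcategories are strictly full. We write $D(X)$ for the derived category of $\OO_X$-modules with quasi-coherent cohomology and $\Perf(X)$ for the subcategory of perfect complexes. If $X$ is noetherian, $D^b_c(X)$ is the subcategory of complexes with bounded coherent cohomology. We put $\Hom^\bullet(M,M')=\bigoplus_i\Hom(M,M'[i])$. The cohomology sheaves of $M$ are $\cH^i(M)$, and $e^\vee$ is the dual of a perfect complex $e$.

\section{Preliminaries}

\subsection{Fibres and supports}
Let $x$ be any point of a scheme $X$ and let $i_x\colon\Spec k(x)\to X$ be the natural morphism. For an object $M$ and a morphism $\phi$ of $D(X)$, we put $M(x)=\bL i_x^*M$ and $\phi(x)=\bL i_x^*\phi$. We also write $k(x)$ for the sheaf $i_{x*}k(x)$. Its ring of endomorphisms is the field $k(x)$, and
\begin{equation}\label{e:adj}
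\Hom_{D(X)}(M,k(x))=\Hom_{D(k(x))}(M(x),k(x)).
\end{equation}

The support of a perfect complex $e$ is the closed set $\supp(e)=\{x: e(x)\ne0\}$. Hence $x\in\supp(e)$ if and only if $\Hom^\bullet(e,k(x))\neq0$, and $\supp(e^\vee\lot e')=\supp(e)\cap\supp(e')$. The rank $\rk e=\sum(-1)^i\dim H^i(e(x))$ is a locally constant function of $x$.

If $X$ is noetherian and $x$ is closed, we denote by $\Kos_x$ the Koszul complex of a system of parameters of $\OO_{X,x}$, extended by zero to $X$. It is a perfect complex with support $\{x\}$. These complexes, and part (1) of the next lemma, are taken from \cite[\S1.4]{LS}.

\begin{lem}\label{l:acyclic}
Let $X$ be noetherian and let $M\in D^b_c(X)$ satisfy $\bR\Gamma(X,M)=0$.
\begin{enumerate}
\item No closed point of $X$ is an isolated point of $\supp(M)$.
\item If $\dim\supp(M)\le1$, then $H^0(X,\cH^i(M))=H^1(X,\cH^i(M))=0$ for all $i$.
\end{enumerate}
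\end{lem}

\begin{proof}
(1) Suppose that $U$ is an affine open subset which meets $\supp(M)$ exactly in the closed point $x$. The Mayer--Vietoris triangle for $U$ and $X-\{x\}$ shows that $\bR\Gamma(U,M)\ne0$ is a direct summand of $\bR\Gamma(X,M)$, a contradiction.

(2) The spectral sequence $H^p(X,\cH^q(M))\Rightarrow H^{p+q}(X,M)$ has only the columns $p=0,1$, so it degenerates.
\end{proof}

In particular, if $K$ is perfect with support a closed point $x$ and $M\in D^b_c(X)$, then $x\in\supp(M)$ if and only if $\Hom^\bullet(K,M)\neq0$. To see this, apply (1) to $K^\vee\lot M$.

\subsection{Semiorthogonal decompositions}
A SOD $\Perf(X)=\langle\cA,\cB\rangle$ is a pair of triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every perfect complex $e$ fits in an exact triangle
\[ b_e\to e\to a_e\to b_e[1],\qquad a_e\in\cA,\quad b_e\in\cB .\]
Then $\cA=\cB^\perp$ and $\cB={}^\perp\cA$, and $a_e$, $b_e$ are exact functors of $e$. The SOD is \emph{trivial} if $\cA=0$ or $\cB=0$, and $\Perf(X)$ is \emph{indecomposable} if all its SODs are trivial. Given $f\colon X\to T$, the SOD is \emph{$T$-linear} if both components are stable under tensor product with $\bL f^*\Perf(T)$. This is automatic when $T$ is affine.

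We put $\supp\cA=\bigcup_{a\in\cA}\supp(a)$, and similarly for $\cB$. The \emph{common support} of the SOD is
\[ Z=\supp\cA\cap\supp\cB .\]
By \cite[Theorem 3.1.1]{BvdB}, the compact objects of $D(X)$ are the perfect complexes, and $D(X)$ is generated by one perfect complex $G$. Consequently $\Perf(X)$ is the thick subcategory generated by $G$. It follows, as in \cite{Pir}, that $\supp\cA=\supp(a_G)$ and $\supp\cB=\supp(b_G)$ are closed.

Let $\widehat\cA$ and $\widehat\cB$ be the smallest triangulated subcategories of $D(X)$ which are closed under direct sums and contain $\cA$ and $\cB$ respectively. The following facts are standard; for (2) compare \cite[\S4]{Kuz}.

\begin{lem}\label{l:big}
\begin{enumerate}
\item For $\cC=\cA$ or $\cB$, the inclusion $\widehat\cC\subseteq D(X)$ has a right adjoint, and any morphism from a perfect complex to an object of $\widehat\cC$ factors through an object of $\cC$.
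\item $D(X)=\langle\widehat\cA,\widehat\cB\rangle$ is a SOD.
\item Let $M\in D(X)$ and $x\in X$. Every element of $H^i(M(x))$ comes from $H^i(e(x))$ for some morphism $e\to M$ with $e$ perfect.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both statements hold for any thick subcategory of compact objects, by \cite[Theorem 4.1]{Nee96} and \cite[Theorem 4.3.3]{Nee01}.

(2) Since the objects of $\cB$ are compact, $\Hom(\widehat\cB,\widehat\cA)=0$. By (1), any $M$ fits in a triangle $\hat b\to M\to M'$ with $\hat b\in\widehat\cB$ and $\Hom(\cB,M')=0$. In turn, $M'$ fits in a triangle $\hat a\to M'\to M''$ with $\hat a\in\widehat\cA$ and $\Hom(\cA,M'')=0$. Then also $\Hom(\cB,M'')=0$, so $M''=0$ and $M'\in\widehat\cA$.

(3) Let $U$ be an affine neighbourhood of $x$. A semifree resolution of $M|_U$ is a filtered union of bounded complexes of finite free modules. Hence the given element comes from a morphism $e_U\to M|_U$ with $e_U$ perfect. By the Thomason--Neeman localization theorem (\cite[Theorem 2.1]{Nee96}, \cite[Tag 09IM]{St}), there is a morphism $e\to M$ with $e$ perfect such that $e_U$ is a direct summand of $e|_U$, compatibly with the morphisms to $M|_U$.
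\end{proof}

\subsection{Base loci}
Let $f\colon X\to T$ be a morphism and let $f^!$ be the right adjoint of $\bR f_*\colon D(X)\to D(T)$. A class $s\in H^i(X,f^!F)$, with $F\in D(T)$, is a morphism $\OO_X\to f^!F[i]$. Its zero locus is $V(s)=\{x\in X: s(x)=0\}$. For a proper morphism of noetherian schemes, the base locus of \cite{LS} is
\[ \Bs|f|=\bigcap_{F\in D^b_c(T)}\ \bigcap_{i\in\mathbb Z}\ \bigcap_{s\in H^i(X,f^!F)}\overline{V(s)}.\]

\begin{defin}
A perfect complex $N$ on $X$ is \emph{$f$-acyclic} if $\bR f_*N=0$. The \emph{acyclic base locus} $\ABs|f|$ is the set of points $x\in X$ for which there are an $f$-acyclic perfect complex $N$ and a morphism $\tau\colon N\to\OO_X$ with $\tau(x)\ne0$.
\end{defin}

\begin{prop}\label{p:compare}
One has $\ABs|f|\subseteq V(s)$ for every $F\in D(T)$ and every $s\in H^i(X,f^!F)$. In particular, $\ABs|f|\subseteq\Bs|f|$ for a proper morphism of noetherian schemes.
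\end{prop}

\begin{proof}
Let $\tau\colon N\to\OO_X$ be as in the definition. The composition $s\circ\tau$ belongs to $\Hom(N,f^!F[i])=\Hom(\bR f_*N,F[i])=0$. A non-zero morphism $\tau(x)\colon N(x)\to k(x)$ in $D(k(x))$ is a split epimorphism, so $s(x)=0$.
\end{proof}

Acyclic complexes arise from SODs through the following well-known remark.

\begin{lem}\label{l:linear}
If $\Perf(X)=\langle\cA,\cB\rangle$ is $T$-linear, then $b^\vee\lot a$ is $f$-acyclic for all $a\in\cA$ and $b\in\cB$.
\end{lem}

\begin{proof}
For $e\in\Perf(T)$ one has $\Hom^\bullet(e,\bR f_*(b^\vee\lot a))=\Hom^\bullet(b\lot\bL f^*e,a)=0$, and the perfect complexes generate $D(T)$.
\end{proof}

\section{A pointwise criterion of indecomposability}

In this section we describe the common support of a SOD and deduce the general criterion.

\begin{prop}\label{p:key}
Let $X$ be a scheme and let $\Perf(X)=\langle\cA,\cB\rangle$ be a SOD with common support $Z$. A point $x\in X$ belongs to $Z$ if and only if there is a morphism $\phi\colon a\to b$, with $a\in\cA$ and $b\in\cB$, such that $\phi(x)\neq0$.
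\end{prop}

\begin{proof}
If $\phi(x)\ne0$, then $a(x)$ and $b(x)$ are non-zero, so $x\in Z$. Conversely, assume that $\phi(x)=0$ for all such $\phi$. We shall prove that $x\notin Z$.

Let us first see that $\psi(x)=0$ for every morphism $\psi\colon\hat a\to\hat b$ with $\hat a\in\widehat\cA$ and $\hat b\in\widehat\cB$. By Lemma \ref{l:big}(3) and (1), any element of $H^i(\hat a(x))$ comes from $H^i(a(x))$ for some morphism $a\to\hat a$ with $a\in\cA$. The composition $a\to\hat a\to\hat b$ factors through an object of $\cB$, so it vanishes at $x$. Hence $\psi(x)$ is zero on cohomology, and therefore zero in $D(k(x))$.

Now let $\epsilon\colon\alpha\to k(x)$, with $\alpha\in\widehat\cA$, be the counit of the adjunction of Lemma \ref{l:big}(1). Composition with $\epsilon$ gives isomorphisms
\begin{equation}\label{e:counit}
\Hom(\hat a,\alpha)\xrightarrow{\ \sim\ }\Hom(\hat a,k(x)),\qquad\hat a\in\widehat\cA .
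\end{equation}
Complete $\epsilon$ to an exact triangle $M\xrightarrow{u}\alpha\xrightarrow{\epsilon}k(x)\to M[1]$.

\smallskip
\noindent{\it Claim.} $u=0$.

By Lemma \ref{l:big}(2) there is an exact triangle
\[ \hat b\to M\xrightarrow{\ p\ }\hat a\xrightarrow{\ \delta\ }\hat b[1],\qquad \hat a\in\widehat\cA,\quad\hat b\in\widehat\cB .\]
Since $\Hom(\hat b,\alpha)=0$, we can write $u=u'p$ with $u'\colon\hat a\to\alpha$. Since $\epsilon u'p=\epsilon u=0$, we can write $\epsilon u'=v\delta$ with $v\colon\hat b[1]\to k(x)$. We have seen that $\delta(x)=0$, so $v\delta=0$ by \eqref{e:adj}. Thus $\epsilon u'=0$, and $u'=0$ by \eqref{e:counit}. This proves the claim.
\smallskip

It follows that $\epsilon$ is a split monomorphism. As the endomorphisms of $k(x)$ form a field, either $\alpha=0$ or $\alpha\simeq k(x)$. In the first case $\Hom(\cA,k(x))=0$ by \eqref{e:counit}, so $x\notin\supp\cA$. In the second case $k(x)\in\widehat\cA$, so $\Hom(\cB,k(x))=0$ and $x\notin\supp\cB$.
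\end{proof}

In the language of \cite{Kra}, the proof shows that $\epsilon$ is a pure monomorphism out of a pure-injective object.

\begin{thm}\label{t:main}
Let $X$ be a connected scheme, $f\colon X\to T$ a morphism and $\Perf(X)=\langle\cA,\cB\rangle$ a $T$-linear SOD with common support $Z$. Then $Z$ is closed, $Z\subseteq\ABs|f|$, and one of the following holds:
\begin{enumerate}
\item $\supp\cA=X$, $\supp\cB=Z$, and every perfect complex with support disjoint from $Z$ belongs to $\cA$.
\item $\supp\cB=X$, $\supp\cA=Z$, and every perfect complex with support disjoint from $Z$ belongs to $\cB$.
\end{enumerate}
In particular, the SOD is trivial if and only if $Z=\emptyset$.
\end{thm}

\begin{proof}
We already know that $Z$ is closed. Let $x\in Z$ and choose $\phi\colon a\to b$ as in Proposition \ref{p:key}. The complex $N=b^\vee\lot a$ is $f$-acyclic by Lemma \ref{l:linear}. The isomorphism $\Hom(a,b)\simeq\Hom(N,\OO_X)$ commutes with $\bL i_x^*$, so it takes $\phi$ to a morphism $\tau$ with $\tau(x)\ne0$. Hence $x\in\ABs|f|$.

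Consider now the triangle $b_{\OO}\to\OO_X\to a_{\OO}$. Since $X$ is connected, the ranks of $a_\OO$ and $b_\OO$ are constant, and their sum is $1$. One of the two complexes therefore has non-zero rank, and its support is $X$.

Suppose that $\supp\cA=X$. Then $\supp\cB=Z$. If $e$ is perfect and $\supp(e)\cap Z=\emptyset$, then $b^\vee\lot e=0$ for all $b\in\cB$, so $e\in\cB^\perp=\cA$. This is (1). If $\supp\cB=X$, the symmetric argument gives (2).
\end{proof}

When $X$ is noetherian, the theorem puts the Koszul complexes of all the closed points of $X-\ABs|f|$ in the same component. By Proposition \ref{p:compare}, it therefore contains Theorems 2.3 and 2.6 of \cite{LS}.

\begin{rem}\label{r:sharp}
Let $X$ be connected and let $f$ be a proper morphism of noetherian schemes, of finite Tor-dimension, with $\bR f_*\OO_X=\OO_T$. Then $\bR f_*$ preserves perfect complexes and $\bL f^*$ is fully faithful. This gives a $T$-linear SOD $\Perf(X)=\langle\cA,\bL f^*\Perf(T)\rangle$, where $\cA$ consists of the $f$-acyclic complexes. By definition $\ABs|f|\subseteq\supp\cA=Z$. Thus the inclusion of Theorem \ref{t:main} is an equality for all these morphisms.
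\end{rem}

We show next that $Z$ is covered by complete curves in the two usual geometric situations. As in \cite{KO,LS}, we begin by decomposing an object supported at a point.

\begin{lem}\label{l:point}
Let $f\colon X\to T$ be a proper morphism of noetherian schemes and let $\Perf(X)=\langle\cA,\cB\rangle$ be a $T$-linear SOD with common support $Z$. Let $y\in Z$ be a closed point, and put $t=f(y)$ and $Z_t=Z\cap f^{-1}(t)$. There is an exact triangle
\[ b\to K\xrightarrow{\ p\ }a\xrightarrow{\ \delta\ }b[1],\qquad a\in\cA,\quad b\in\cB,\quad\supp(K)=\{y\},\]
such that $a$ and $b$ have the same support $W$. Moreover, $W\subseteq Z_t$ and $y$ is a non-isolated point of $W$.
\end{lem}

\begin{proof}
Tensor the triangle associated to $\Kos_y$ with $\bL f^*\Kos_t$. By linearity, we obtain a triangle of the required form in which $a$ and $b$ are supported in $f^{-1}(t)$.

Suppose that $y\notin\supp(a)$. Then $\Hom(a,a)\simeq\Hom(K,a)=0$, so $K\in\cB$. Choosing $a'\in\cA$ with $y\in\supp(a')$, we contradict Lemma \ref{l:acyclic}(1) for $K^\vee\lot a'$. Hence $y\in\supp(a)$. In the same way, $\Hom(b,b)\simeq\Hom(b,K)$ shows that $y\in\supp(b)$.

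Since $\delta$ is an isomorphism away from $y$, the complexes $a$ and $b$ have the same support $W$, and $W\subseteq Z_t$. The last assertion is Lemma \ref{l:acyclic}(1) for $b^\vee\lot a$.
\end{proof}

\begin{prop}\label{p:complete}
In the situation of Theorem \ref{t:main}, assume one of the following:
\begin{enumerate}
\item[(a)] $T$ is noetherian and $f$ is proper.
\item[(b)] $T=\Spec k$ for a field $k$, and $X$ is quasi-projective over $k$.
\end{enumerate}
Then every closed point $x$ of $Z$ lies on a curve contained in $Z$ and in a fibre of $f$, and proper over $k(f(x))$.
\end{prop}

\begin{proof}
Case (a) follows from Lemma \ref{l:point}. In case (b), choose an immersion $\iota\colon X\to\PP^n_k$ and let $\epsilon\colon\alpha\to k(x)$ be as in \eqref{e:counit}. For every perfect complex $e$ on $X$,
\begin{equation}\label{e:finite}
\Hom^\bullet(e,\alpha)\simeq\Hom^\bullet(a_e,\alpha)\simeq\Hom^\bullet(a_e,k(x)),
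\end{equation}
and this space has finite dimension over $k$. Put $M=\bR\iota_*\alpha$. By Beilinson's resolution of the diagonal \cite{Bei}, $M$ belongs to the triangulated subcategory generated by the objects $\bR\Gamma(\PP^n,M(-j))\otimes_k\Omega^j(j)$, for $0\le j\le n$. These are perfect, by \eqref{e:finite} for $e=\OO_X(j)$. Hence $M$ is perfect and $W=\supp(M)$ is projective. Restricting $M$ to an open subset in which $X$ is closed, we see that $\alpha\in D^b_c(X)$ and $\supp(\alpha)=W\cap X$.

Let $z$ be a closed point of $\PP^n$ outside $Z$. The support of $e=\bL\iota^*k(z)$ is disjoint from $Z$, so $a_e$ is $0$ or $e$ by Theorem \ref{t:main}. By \eqref{e:finite}, $\Hom^\bullet(k(z),M)=\Hom^\bullet(e,\alpha)=0$, that is, $z\notin W$. Thus all the closed points of $W$ lie in the locally closed set $Z$, and therefore $W\subseteq Z$.

Since $x\in\supp\cA$, we have $\epsilon\ne0$ by \eqref{e:counit}, so $x\in W$. Choose $b\in\cB$ with $x\in\supp(b)$. Lemma \ref{l:acyclic}(1) for $b^\vee\lot\alpha$ shows that $x$ is not isolated in $W$. Hence $W$ contains a projective curve through $x$.
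\end{proof}

Together with Theorem \ref{t:main}, this gives the following criterion.

\begin{cor}\label{c:nocurve}
Let $X$ be connected and let $f\colon X\to T$ satisfy {\rm(a)} or {\rm(b)}. If $\ABs|f|$ contains no complete curve lying in a closed fibre of $f$, then every $T$-linear SOD of $\Perf(X)$ is trivial.
\end{cor}

\section{A criterion for one-dimensional base loci}

In this section $T$ is a noetherian scheme with a dualizing complex $D_T$, and $f\colon X\to T$ is proper. Then $D_X=f^!D_T$ is a dualizing complex on $X$. In particular, it belongs to $D^b_c(X)$ and its support is $X$.

\begin{defin}
Let $t\in T$ be a closed point and let $\bar\kappa$ be an algebraic closure of $k(t)$. A \emph{rational curve over $t$} is a morphism $\nu\colon\PP^1_{\bar\kappa}\to X$ induced by a non-constant $\bar\kappa$-morphism $\PP^1_{\bar\kappa}\to X\times_T\Spec\bar\kappa$. It is \emph{negative} if the highest non-zero cohomology sheaf of $\bL\nu^*D_X$ is not globally generated.
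\end{defin}

If $X$ is Cohen--Macaulay with dualizing sheaf $\omega_X$, this cohomology sheaf is $\nu^*\omega_X$. If $X$ is Gorenstein, $\nu$ is negative exactly when $\deg\nu^*\omega_X<0$.

We need two lemmas. The first is a version for coherent sheaves of a classical fact about line bundles on curves of genus zero; compare \cite[\S12]{Lip}.

\begin{lem}\label{l:genus0}
Let $\Gamma$ be a proper scheme of dimension at most one over an artinian local ring $\Lambda$ with residue field $\kappa$, and assume that $H^1(\Gamma,\OO_\Gamma)=0$. Then each irreducible component of $(\Gamma\otimes_\Lambda\bar\kappa)_{\rm red}$ is a point or is isomorphic to $\PP^1_{\bar\kappa}$. A coherent sheaf $\cG$ on $\Gamma$ is globally generated if its pullback to each of these components is.
\end{lem}

\begin{proof}
The functor $H^1(\Gamma,-)$ is right exact. In particular, the hypothesis passes to closed subschemes of $\Gamma$.

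\smallskip
\noindent{\it Claim.} Let $\cI$ be a nilpotent ideal with $H^1(\Gamma,\cI)=0$. If $\cG/\cI\cG$ is globally generated, then so is $\cG$.

Suppose that $\cG/\cI^j\cG$ is globally generated for some $j\geq1$. The sheaf $\cI\cG/\cI^{j+1}\cG$ is a quotient of $\cI\otimes(\cG/\cI^j\cG)$, hence of a finite sum of copies of $\cI$, so it has no $H^1$. The sections of $\cG/\cI\cG$ therefore lift to $\cG/\cI^{j+1}\cG$, and they generate it by Nakayama's lemma. The claim follows by induction on $j$.
\smallskip

The claim applies to $\cI=\mathfrak m_\Lambda\OO_\Gamma$, which is a quotient of a finite sum of copies of $\OO_\Gamma$. So we may assume that $\Lambda=\kappa$ and then, by flat base change, that $\kappa=\bar\kappa$. We may also assume that $\Gamma$ is connected. Then $H^0(\OO_\Gamma)\to H^0(\OO_{\Gamma_{\rm red}})=\kappa$ is surjective, so the claim applies to the nilradical. Hence we may assume that $\Gamma$ is reduced. An irreducible component $C$ satisfies $H^1(\OO_C)=0$, so it is a point or a projective line.

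We finish by induction on the number of components. If there are several, write $\Gamma=C\cup\Gamma'$, where $C$ is a component such that the union $\Gamma'$ of the others is connected. The exact sequence
\[ 0\to\OO_\Gamma\to\OO_C\oplus\OO_{\Gamma'}\to\OO_{C\cap\Gamma'}\to0 \]
shows that $C\cap\Gamma'$ is a single reduced point $q$. Tensoring with $\cG$, we get an exact sequence
\[ \cG\to\cG|_C\oplus\cG|_{\Gamma'}\to\cG\otimes k(q)\to0 ,\]
in which the kernel of the first map is supported at $q$. Thus any two sections of $\cG|_C$ and $\cG|_{\Gamma'}$ which agree at $q$ come from a section of $\cG$. Both restrictions are globally generated, so every section of either of them extends to $\cG$. By Nakayama's lemma, $\cG$ is globally generated.
\end{proof}

The second lemma will produce such a curve $\Gamma$.

\begin{lem}\label{l:algebra}
Let $\cE$ be a coherent $\OO_X$-algebra, not necessarily commutative. Let $\cJ\subseteq\cE$ be a coherent left ideal such that $H^0(X,\cJ)=H^1(X,\cJ)=0$ and $\cE/\cJ$ is supported at a closed point. Then $\cE$ contains a commutative coherent $\OO_X$-subalgebra $\cR$ with $H^1(X,\cR)=0$.
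\end{lem}

\begin{proof}
Let us say that a coherent sheaf $\cG$ is \emph{positive} if $\Hom(\cG,\cF)=0$ for every coherent sheaf $\cF$ with $H^0(X,\cF)=0$. The sheaf $\OO_X$ is positive, and so are quotients and extensions of positive sheaves. If $\cG$ and $\cG'$ are positive, then so is $\cG\otimes\cG'$. Indeed, $\Hom(\cG\otimes\cG',\cF)=\Hom(\cG,\sHom(\cG',\cF))$, and $\sHom(\cG',\cF)$ has no non-zero sections when $\cF$ has none.

Consider the subalgebra $\cE'=\OO_X\cdot1+\cJ$ of $\cE$. We have $H^1(X,\cE')=0$, because $\cE'/\cJ$ is supported at a closed point. The commutator of two local sections of $\cE'$ lies in $\cJ$.

Since $X$ is noetherian, $\cE'$ has a largest positive subsheaf $\cR$. It contains $\OO_X\cdot1$. It also contains the image of the multiplication $\cR\otimes\cR\to\cE'$, which is positive. So $\cR$ is a subalgebra. The commutator is a morphism $\cR\otimes\cR\to\cJ$ from a positive sheaf to a sheaf without sections. It is therefore zero, and $\cR$ is commutative.

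Finally, $H^0(X,\cE'/\cR)=0$. Otherwise, the preimage in $\cE'$ of the subsheaf generated by a non-zero section would be positive and larger than $\cR$. Hence $H^1(X,\cR)$ injects into $H^1(X,\cE')=0$.
\end{proof}

\begin{thm}\label{t:curves}
Let $\Perf(X)=\langle\cA,\cB\rangle$ be a $T$-linear SOD with common support $Z$. Let $t\in T$ be a closed point such that $Z_t=Z\cap f^{-1}(t)$ is non-empty and has dimension at most one. Then:
\begin{enumerate}
\item Every irreducible component of $Z_t$ is the image of a rational curve over $t$.
\item There is a negative rational curve over $t$ whose image is contained in $Z_t$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{l:point}, $Z_t$ has no isolated points. Let $C$ be an irreducible component of $Z_t$, and let $y$ be any of the infinitely many closed points of $C$ which lie on no other component. Take the triangle
\[ b\to K\xrightarrow{\ p\ }a\xrightarrow{\ \delta\ }b[1] \]
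of Lemma \ref{l:point}. Since $y$ is not isolated in $W=\supp(a)=\supp(b)$, we have $C\subseteq W\subseteq Z_t$. The complex $N=b^\vee\lot a$ is $f$-acyclic with support $W$. By Lemma \ref{l:acyclic}(2), its cohomology sheaves have neither $H^0$ nor $H^1$.

The sheaf $\cE=\cH^0(\bR\sHom(a,a))$ is a coherent $\OO_X$-algebra under composition, with support $W$. Applying $\bR\sHom(-,a)$ to the triangle, we get an exact sequence
\[ \cH^{-1}(K^\vee\lot a)\to\cH^{-1}(N)\to\cE\xrightarrow{\ -\circ p\ }\cH^0(K^\vee\lot a).\]
The two outer terms are supported at $y$. The first map is zero, because its source is globally generated and its target has no sections. So the kernel $\cJ$ of $-\circ p$ is a left ideal isomorphic to $\cH^{-1}(N)$, and $\cE/\cJ$ is supported at $y$.

Lemma \ref{l:algebra} now gives a commutative subalgebra $\cR\subseteq\cE$ with $H^1(X,\cR)=0$. Let
\[ g\colon\Gamma=\Spec_X\cR\to X .\]
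This is a finite morphism with image $W$, and $H^1(\Gamma,\OO_\Gamma)=0$. As $W\subseteq f^{-1}(t)$, the scheme $\Gamma$ is proper of dimension one over an artinian quotient of $\OO_{T,t}$. Lemma \ref{l:genus0} applies to it and proves (1).

(2) Let $m$ be the largest integer such that the support of $\omega=\cH^m(D_X)$ meets $Z_t$. Choose a closed point $x\in Z_t\cap\supp(\omega)$. Carry out the construction above for a component $C$ through $x$ and a point $y\ne x$. Consider
\[ M=\bR\sHom(a,b[1]\lot D_X)\simeq a^\vee\lot b[1]\lot D_X .\]
This is an object of $D^b_c(X)$ supported in $W$, and
\[ H^i(X,M)=\Hom(N,f^!D_T[i+1])=\Hom(\bR f_*N,D_T[i+1])=0 \]
for all $i$. By Lemma \ref{l:acyclic}(2), the sheaf $\cH^m(M)$ has no non-zero sections. It is also a right $\cE$-module by composition, hence an $\cR$-module. Therefore $\cH^m(M)=g_*\cF$ for a coherent sheaf $\cF$ on $\Gamma$ with $H^0(\Gamma,\cF)=0$.

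Since $x\in W-\{y\}$, the morphism $\delta(x)$ is an isomorphism of non-zero complexes. So the morphism $\sigma\colon\OO_X\to a^\vee\lot b[1]$ defined by $\delta$ is non-zero at $x$, and $\sigma(x)$ is a split monomorphism. Put $\psi=\sigma\otimes1\colon D_X\to M$. Then $\psi(x)$ is a split monomorphism as well. In the commutative square
\[
\begin{array}{ccc}
\omega_x&\longrightarrow&\cH^m(M)_x\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^m(D_X(x))&\longrightarrow&H^m(M(x))
\end{array}
\]
the bottom map is thus injective. By the choice of $m$, the left map is the surjection onto $\omega\otimes k(x)\ne0$. Hence $\cH^m(\psi)\colon\omega\to g_*\cF$ is non-zero.

By adjunction we get a non-zero morphism $g^*\omega\to\cF$. Since $H^0(\Gamma,\cF)=0$, the sheaf $g^*\omega$ is not globally generated. By Lemma \ref{l:genus0} there is a rational curve $\nu$ over $t$, with image in $W$, such that $\nu^*\omega$ is not globally generated. Along $Z_t$ the complex $D_X$ has no cohomology in degrees greater than $m$. So $\nu^*\omega$ is the highest non-zero cohomology sheaf of $\bL\nu^*D_X$, and $\nu$ is negative.
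\end{proof}

\begin{cor}\label{c:nef}
Let $X$ be connected. Assume that for every closed point $t\in T$:
\begin{enumerate}
\item every closed subset of $f^{-1}(t)$ contained in $\ABs|f|$ has dimension at most one;
\item no negative rational curve over $t$ has its image in $\ABs|f|$.
\end{enumerate}
Then every $T$-linear SOD of $\Perf(X)$ is trivial.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, the common support of a non-trivial SOD is a non-empty closed subset contained in $\ABs|f|$. Since $f$ is proper, it meets a closed fibre. Theorem \ref{t:curves} then gives a contradiction.
\end{proof}

\section{Examples}

Let $k$ be a field. For a $k$-scheme $X$, we write $\pi\colon X\to\Spec k$ for the structure morphism. If $X$ is projective and $k$ is perfect, the indecomposability of $\Perf(X)$ is equivalent to that of $D^b_c(X)$ by \cite[Corollary 6.6]{KS}. In that case the statements below apply to both categories.

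Corollary \ref{c:nocurve} and Proposition \ref{p:compare} give the next two results. The first was known for affine schemes \cite{EL,LS}.

\begin{cor}
If $X$ is a connected quasi-projective $k$-scheme which contains no complete curve, then $\Perf(X)$ is indecomposable.
\end{cor}

\begin{cor}\label{c:CM}
Let $X$ be a connected proper Cohen--Macaulay $k$-scheme. Assume that every curve in $X$ has a point $x$ at which $H^0(X,\omega_X)\to\omega_X\otimes k(x)$ is non-zero. Then $\Perf(X)$ is indecomposable. This holds in particular if $\omega_X$ is globally generated.
\end{cor}

\begin{eg}
Let $Y$ be a normal projective Cohen--Macaulay complex variety of dimension $n\ge2$. Take a very ample line bundle $L$ such that $\omega_Y\otimes L$ is globally generated. Let $\rho\colon X\to Y$ be the double cover branched along a general member of $|L^2|$. Then $X$ is normal and Cohen--Macaulay, and $\omega_X=\rho^*(\omega_Y\otimes L)$ is globally generated. So $\ABs|\pi|=\emptyset$ and $\Perf(X)$ is indecomposable.

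On the other hand, $\Bs|\pi|$ contains the whole non-Gorenstein locus of $X$. Indeed, the classes in $H^i(X,\omega_X)$ with $i>0$ vanish at every point. A section of $\omega_X$ with no zeros on an open set $U$ gives a morphism $\OO_U\to\omega_X|_U$ which is an isomorphism in codimension one, hence an isomorphism by reflexivity. For $Y=\PP(1,1,3)\times\PP^{n-2}$ we get $\dim\Bs|\pi|=n-2$.
\end{eg}

The acyclic base locus can be empty even when the dualizing sheaf has no sections.

\begin{eg}\label{e:ribbon}
For $m\in\mathbb Z$, let $\rho\colon X_m\to\PP^1_k$ be the spectrum of $\OO\oplus\OO(m)$, where the ideal $\OO(m)$ has square zero. Then $\omega_{X_m}=\rho^*\OO(-m-2)$. We claim that
\[ \Perf(X_m)\text{ is indecomposable}\iff\ABs|\pi|=\emptyset\iff m\notin\{-1,0\}.\]
For $m=-1$ the sheaf $\OO_{X_m}$ is exceptional, and $X_0$ is the projective line over $k[\varepsilon]$. In both cases there is a non-trivial SOD. For $m\le-2$ the dualizing sheaf is globally generated, so $\ABs|\pi|=\emptyset$.

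Let $m\ge1$. Then $H^0(\omega_{X_m})=0$, so $\Bs|\pi|=X_m$. Let us see that there is no non-zero $\pi$-acyclic perfect complex $N$. Otherwise, the derived restriction $P$ of $N$ to the reduced curve $\PP^1$ is non-zero, and there is an exact triangle
\[ P(m)\to\rho_*N\to P\xrightarrow{\ \theta\ }P(m)[1].\]
Let $\cH^i(P)$ be the lowest non-zero cohomology sheaf of $P$. Then $\cH^i(P)(m)$ injects into $\cH^i(\rho_*N)$, which has no sections by Lemma \ref{l:acyclic}(2). So $\cH^i(P)$ is a sum of line bundles of degree at most $-2$, and $H^1(\cH^i(P))\neq0$. Let $j$ be the largest integer with $H^1(\cH^j(P))\ne0$. Since $\theta$ induces isomorphisms on hypercohomology, it induces an injection
\[ H^1(\cH^j(P))\hookrightarrow H^1(\cH^{j+1}(P)(m)).\]
The target vanishes, because $H^1(\cH^{j+1}(P))=0$ and $m>0$. This contradiction proves that $\ABs|\pi|=\emptyset$.
\end{eg}

For Gorenstein schemes, Corollary \ref{c:nef} takes the following form.

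\begin{cor}\label{c:gor}
Let $X$ be a connected Gorenstein scheme.
\begin{enumerate}
\item If $X$ is proper over $k$, $\omega_X$ is nef and the base locus of $|\omega_X|$ has dimension at most one, then $\Perf(X)$ is indecomposable.
\item Let $f\colon X\to T$ be a proper morphism with fibres of dimension at most one, where $T$ is noetherian with a dualizing complex $D_T$. Let $\omega_X$ be the non-zero cohomology sheaf of $f^!D_T$. If $\omega_X$ is nef on the closed fibres, then every $T$-linear SOD of $\Perf(X)$ is trivial.
\end{enumerate}
\end{cor}

Part (1) applies to every integral proper Gorenstein surface, normal or not, whose dualizing sheaf is nef and has a non-zero section. It also applies to every connected proper Gorenstein curve with nef dualizing sheaf, reduced or not. This includes the Kodaira curves and the stable curves considered in \cite[\S3]{LS}, and the semistable curves of Okawa's appendix to \cite{LS}. Part (2) gives a necessary and sufficient condition for arithmetic surfaces.

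\begin{cor}
Let $R$ be a Dedekind domain which is not a field. Let $X$ be a regular, flat and projective model over $R$ of a smooth geometrically connected curve of genus at least one. Then $D^b_c(X)$ is indecomposable if and only if $X$ is the minimal regular model.
\end{cor}

\begin{proof}
Here $D^b_c(X)=\Perf(X)$, and every SOD is linear over $\Spec R$. If $X$ is minimal, then $\omega_{X/R}$ is nef on the fibres \cite[\S9.3]{Liu}, and Corollary \ref{c:gor}(2) applies. Otherwise $X$ is the blow-up of a closed point of another regular model. Remark \ref{r:sharp} applied to this blow-up gives a SOD. It is non-trivial because $\OO_E(E)$ is acyclic, where $E$ is the exceptional curve.
\end{proof}

\begin{rem}\label{r:limits}
Dimension one cannot be replaced by dimension two in Theorem \ref{t:curves} or in Corollary \ref{c:nef}. A complex Enriques surface has no negative curves, and its structure sheaf is exceptional. Also, the existence of a negative curve does not imply the existence of a non-trivial SOD, as Example \ref{e:ribbon} shows for $m\geq1$.

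When $X$ is not Gorenstein, negativity is a condition on the sheaves $\nu^*\omega_X$, and not on intersection numbers with a $\mathbb Q$-Cartier canonical divisor. We do not know whether Corollary \ref{c:gor}(1) holds for all normal varieties whose canonical divisor is $\mathbb Q$-Cartier and nef.
\end{rem}

\end{document}
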